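\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{MainTheoremA}{Theorem A}
\newtheorem*{MainTheoremB}{Theorem B}
\newtheorem*{MainTheoremC}{Theorem C}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Construction}[Theorem]{Construction}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Proj}{\operatorname{Proj}}
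\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Counterexamples with a curve of singularities]{Counterexamples to the Eisenbud--Goto conjecture with a curve of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCullough and Peeva disproved the Eisenbud--Goto conjecture, and it has since been asked which restrictions on singularities would restore it. We show that several natural ones do not. For every $n\ge 3$ we construct normal $n$-folds of degree $d$ in a fixed projective space which are smooth outside one elliptic curve and need equations of degree at least $cd^{\,n-1}$, for a constant $c>0$. The threefolds among them are Cohen--Macaulay. If normality is dropped, the lower bound becomes $cd^{\,n}$. In a fixed projective space, regularity is $O(d)$ for isolated singularities and $O(d^{\,n+1})$ for a one-dimensional singular locus. Thus a curve of singularities is the exact threshold for superlinear growth, and the exponent we obtain is within one of optimal. Finally, we show that the conjecture fails for local complete intersections of every dimension at least two, beginning with a ruled surface of degree $41$ whose singular locus is a line.
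\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^r$ be a nondegenerate complex projective variety, and let $\reg X$ be the Castelnuovo--Mumford regularity of its homogeneous ideal. Eisenbud and Goto \cite{EG} conjectured that
\begin{equation}\label{eq:EG}
\reg X\le \deg X-\codim X+1.
\end{equation}
The inequality holds when the coordinate ring of $X$ is Cohen--Macaulay \cite{EG}, for curves \cite{GLP}, for smooth surfaces \cite{P,Laz}, and for some classes of normal surfaces \cite{Niu}. It is false in general. McCullough and Peeva \cite{MP} used Rees-like algebras to show that regularity is not bounded by any polynomial in the degree. Other counterexamples were found by Choe \cite{Choe} and, in dimension two, by Han and Kwak \cite{HK}. See \cite{CCMPV,Mc,CLM} for bounds on the growth of regularity in terms of the degree alone.

All of these counterexamples are singular. Mantero, McCullough and Miller \cite{MMM} began the study of their singularities. They proved that the singular locus of the Rees-like algebra of an ideal $I$ has codimension equal to the height of $I$, and that this algebra is never normal and seldom Cohen--Macaulay. Their work leads to two questions, the second of which is also raised in \cite{MPS}. How small can the singular locus of a counterexample be? Does some local condition, such as being normal, Cohen--Macaulay or a complete intersection, force \eqref{eq:EG}?

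We address both questions. Let $\delta(X)$ be the least $D$ such that $X$ is cut out as a scheme by forms of degree $D$. Then $\delta(X)$ is at most the largest degree of a minimal generator of the ideal of $X$, which in turn is at most $\reg X$. All our lower bounds hold already for $\delta(X)$. The words normal, Cohen--Macaulay and local complete intersection always refer to the local rings of $X$, and not to its homogeneous coordinate ring.

\begin{MainTheoremA}[Corollary~\ref{cor:main}]
For every $n\ge3$ there are a constant $c>0$ and nondegenerate normal $n$-folds $X\subset\PP^{3^n+2}$ of arbitrarily large degree such that $\Sing X$ is a smooth elliptic curve and
\[
\reg X\ \ge\ \delta(X)\ \ge\ c\,(\deg X)^{n-1}.
\]
When $n=3$ these varieties are Cohen--Macaulay.
\end{MainTheoremA}

In particular, \eqref{eq:EG} fails for normal Cohen--Macaulay threefolds. Moreover, no polynomial in the degree bounds the regularity of normal varieties whose singular locus is one smooth curve. There are also normal Cohen--Macaulay counterexamples in every dimension $n\ge3$, with a larger singular locus when $n>3$.

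The next theorem shows that the singular locus in Theorem A is as small as superlinear growth allows. Its upper bounds follow from well-known arguments of Bertram, Ein and Lazarsfeld \cite{BEL} and of Mumford \cite{Mum1}. The new part is (3).

\begin{MainTheoremB}[Corollary~\ref{cor:main} and Proposition~\ref{prop:upper}]
Fix $n\ge2$ and $r=3^n+2$, and consider nondegenerate $n$-folds $X\subset\PP^r$ of degree $d$.
\begin{enumerate}
\item If $\Sing X$ is finite, then $\reg X=O(d)$.
\item If $\dim\Sing X\le1$, then $\reg X=O(d^{\,n+1})$.
\item There are a constant $c>0$ and examples with $d$ arbitrarily large such that $\Sing X$ is a smooth elliptic curve and $\delta(X)\ge c\,d^{\,n}$. When $n=2$ they are Cohen--Macaulay.
\end{enumerate}
\end{MainTheoremB}

Parts (1) and (2) hold for every fixed $r$. Since normal surfaces have isolated singularities, three is the least dimension in which normal varieties in a fixed projective space can have superlinear regularity.

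Our last result shows that even the complete intersection property of the local rings does not imply \eqref{eq:EG}.

\begin{MainTheoremC}[Theorem~\ref{thm:lci}]
For all $n\ge2$ and $k\ge1$ there is a nondegenerate local complete intersection variety $X\subset\PP^{2n+3}$ of dimension $n$ with
\[
\deg X=12k+6n+5\qquad\text{and}\qquad \delta(X)\ge 20k+5.
\]
When $n=2$, it is a rational ruled surface whose singular locus is a line.
\end{MainTheoremC}

We know of no earlier counterexample that is a normal threefold, that is a local complete intersection, or that has dimension at least three and is singular only along a curve. We do not decide \eqref{eq:EG} for smooth varieties, nor whether the exponent $n$ in Theorem B(3) is the best possible.

The examples use neither Rees-like algebras nor a change of grading. We take a family of projective schemes $V_t$ over a curve and let $X$ be the union of the cones over the $V_t$. The degree of $X$ measures how fast $V_t$ moves with $t$. The degree of the equations of $X$ along the locus of vertices measures how fast the \emph{equations} of $V_t$ move. If $V_t$ has a single new equation in the lowest possible degree, then that equation can move much faster than $V_t$ does.

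Section~\ref{sec:cones} makes this precise. In Section~\ref{sec:abelian} we take the $V_t$ to be divisors on a power of an elliptic curve. Abelian surfaces were used for a different purpose, to produce irrational asymptotic regularity, by Cutkosky, Ein and Lazarsfeld \cite{CEL}. In Section~\ref{sec:lci} the $V_t$ consist of six points on a conic. There we use the classical correspondence between self-associated point sets and isotropic subspaces, for which see \cite{EP}. Section~\ref{sec:upper} contains the upper bounds.

\section{Cones over a family}\label{sec:cones}

We work over $\CC$, and varieties are reduced and irreducible. All our examples come from the following construction.

\begin{Construction}\label{con:cone}
Fix the following data:
\begin{itemize}
\item a smooth projective curve $B$ with a very ample line bundle $L$;
\item a nondegenerate variety $Y\subseteq\PP^m$, with coordinate ring $T=\CC[x_0,\dots,x_m]/I_Y$;
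\item a smooth closed subvariety $V\subsetneq B\times Y$ of dimension $v$ such that the projection $p\colon V\to B$ is surjective;
\item an integer $s\ge1$.
\end{itemize}
Write $V_t\subset\PP^m$ for the scheme-theoretic fiber over $t\in B$, and $R_t$ for its homogeneous coordinate ring. Let $\cO_V(1)$ be the pullback of $\cO_{\PP^m}(1)$, and set
\[
\cK_i=\ker\bigl(T_i\otimes\cO_B\to p_*\cO_V(i)\bigr),\qquad
\cA=\bigoplus_{i\ge0}\,(T_i\otimes\cO_B)/\cK_i .
\]
Let $j$ be the least integer with $\cK_j\neq0$. \emph{We assume that $j\ge2$.} Define
\[
X=\Proj_B\cA[z_1,\dots,z_s]\ \subset\ B\times\PP^{m+s}\ \subset\ \PP^r,
\]
where the last embedding is given by the complete linear system of $L\boxtimes\cO(1)$. Thus $r=h^0(L)(m+s+1)-1$. Let $\Sigma\cong B\times\PP^{s-1}$ be the locus of vertices $x_0=\dots=x_m=0$.
\end{Construction}

The sheaf $\cA$ is a subalgebra of $\bigoplus_i p_*\cO_V(i)$. Hence it is a sheaf of domains, its graded pieces are locally free on $B$, and $\Proj_B\cA=V$.

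\begin{Lemma}\label{lem:basic}
The scheme $X$ is a nondegenerate variety of dimension $n=v+s$, with $\Sing X=\Sigma$. Its degree is
\[
\deg X=\bigl(\cO_V(1)^{v}\bigr)+n\cdot\deg L\cdot\deg V_t .
\]
\end{Lemma}

\begin{proof}
Since $\cA[z_1,\dots,z_s]$ is a sheaf of domains, $X$ is a variety. The open set $X\setminus\Sigma$ is an $\mathbb A^s$-bundle over $V$, so it is smooth of dimension $v+s$. Since $Y$ is nondegenerate and $j\ge2$, the ideal of $X$ in $B\times\PP^{m+s}$ lies in $(x_0,\dots,x_m)^2$. So the tangent space of $X$ at a point of $\Sigma$ has dimension $m+s+1>n$, and $\Sing X=\Sigma$. A linear form on $\PP^r$ that vanishes on $X$ is a section of $\cK_1\otimes L=0$, so $X$ is nondegenerate.

Let $H$ be the pullback to $X$ of the hyperplane class of $\PP^{m+s}$, and let $F$ be the class of a fiber over $B$. Since $F^2=0$, we have
\[
\deg X=(H^n)+n\deg L\,(F\cdot H^{n-1}).
\]
The sections $z_1,\dots,z_s$ of $H$ form a regular sequence and cut out $V$. Therefore $(H^n)=(\cO_V(1)^v)$ and $(F\cdot H^{n-1})=\deg V_t$.
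\end{proof}

The degree of $\cK_j$ does not enter the formula for $\deg X$, but it bounds the degree of the equations of $X$ from below.

\begin{Proposition}\label{prop:equations}
If $H^0(B,\cK_j\otimes L^{D})=0$ for some $D\ge 1$, then $\delta(X)>D$.
\end{Proposition}

\begin{proof}
Let $Z=B\times\Proj T[z_1,\dots,z_s]$, so that $X\subset Z\subset\PP^r$. Let $\mathfrak n\subset\cO_Z$ be the ideal sheaf generated by $x_0,\dots,x_m$. A form of degree $D$ on $\PP^r$ restricts to $Z$ as a sum
\[
\sum_\beta f_\beta z^\beta,\qquad f_\beta\in H^0(L^D)\otimes T_{D-|\beta|}.
\]
If the form vanishes on $X$, then each $f_\beta$ is a section of $\cK_{D-|\beta|}\otimes L^D$. By the definition of $j$ and the hypothesis, $f_\beta=0$ whenever $D-|\beta|\le j$. Hence the forms of degree $D$ vanishing on $X$ generate a subsheaf of $\mathfrak n^{j+1}$.

Now consider the chart $z_1\ne0$ over an affine open set $U\subset B$. The ring of $Z$ there is graded by the degree in the $x_i$, and $\mathfrak n^{j+1}$ is the part of degree greater than $j$. The ideal of $X$ contains $\cK_j(U)\neq0$, which lies in degree $j$. So this ideal is not contained in $\mathfrak n^{j+1}$.
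\end{proof}

Under a flatness hypothesis, the singularities of $X$ are those of the rings $R_t$.

\begin{Lemma}\label{lem:local}
Suppose that the Hilbert function of $R_t$ does not depend on $t\in B$.
\begin{enumerate}
\item If every $R_t$ is Cohen--Macaulay, then so is $X$.
\item If every $R_t$ is a complete intersection, then $X$ is a local complete intersection.
\item If $v\ge2$ and $\depth R_t\ge2$ for every $t$, then $X$ is normal.
\end{enumerate}
\end{Lemma}

\begin{proof}
The fiber of the vector bundle $\cA_i$ at $t$ surjects onto $(R_t)_i$. By generic base change, this map is an isomorphism for general $t$. Since $\dim (R_t)_i$ is constant, it is an isomorphism for all $t$. Thus $X$ is flat over the smooth curve $B$, with fibers $\Proj R_t[z_1,\dots,z_s]$. This gives (1) and (2).

For (3), note that $V_t$ is a Cartier divisor on the smooth variety $V$, so it is Cohen--Macaulay. Together with $\depth R_t\ge2$, this shows that $R_t$ satisfies Serre's condition $(S_2)$. By flatness, so does $X$. The singular locus $\Sigma$ has codimension $v\ge2$ in $X$, and Serre's criterion applies.
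\end{proof}

\section{Varieties singular along an elliptic curve}\label{sec:abelian}

Let $E$ be an elliptic curve with origin $o$. An integral linear form $\ell$ in $N$ variables defines a homomorphism $E^N\to E$, and we write $[\ell]=\ell^*\cO_E(o)$. We say that a line bundle on $E^N$ has \emph{type} $P$ if it is numerically equivalent to $\bigotimes_i[\ell_i]^{c_i}$ and $P$ is the quadratic form $\sum_i c_i\ell_i^2$. We identify $P$ with its symmetric matrix. Every integral symmetric matrix occurs as a type.

The Hermitian form of a line bundle of type $P$ is a fixed positive multiple of $P$. The standard theory \cite[Chapters 3 and 4]{BL} therefore gives the following facts about such a line bundle.
\begin{enumerate}
\item[(F1)] If $P$ is positive definite, then the bundle is ample, $h^0=\det P$, and $H^i=0$ for $i>0$.
\item[(F2)] If $P$ has at least $c$ negative eigenvalues, then $H^i=0$ for $i<c$.
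\item[(F3)] If $P$ is positive definite and all its entries are even, then the bundle is globally generated.
\end{enumerate}
For (F3), the bundle is the square of an ample line bundle because $\operatorname{Pic}^0$ is divisible, and such a square is globally generated.

\begin{Construction}\label{con:abelian}
Fix integers $1\le h\le g$ and an even integer $q\ge2$. Let $A=E^g$, with coordinates $a_1,\dots,a_g$, and let $H=\bigotimes_i[a_i]^3$. The bundle $H$ embeds $A$ in $\PP^{3^g-1}$ as a Segre product of plane cubics. This embedding is projectively normal, so its coordinate ring has $T_i=H^0(A,H^i)$.

On $E\times A$, with coordinates $(t,a_1,\dots,a_g)$, set
\[
\ell_i=\begin{cases}a_i-q\,a_{i+1}&\text{if } i<h,\\ a_i&\text{if } i\ge h,\end{cases}
\qquad\qquad
m_i=\begin{cases}q^{\,i+1}&\text{if } i\le h,\\ 0&\text{if } i>h,\end{cases}
\]
for $1\le i\le g$. These are chosen so that the following sum telescopes:
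\begin{equation}\label{eq:telescope}
\sum_{i=1}^g m_i\ell_i=q^2a_1 .
\end{equation}
Put
\[
j=q^2+1,\qquad \alpha=2q^2+\sum_{i=1}^g m_i^2,\qquad Q=\sum_{i=1}^g\ell_i^2,
\]
and define line bundles on $E\times A$ by
\[
\cM=\bigotimes_{i=1}^g[\ell_i-m_it],\qquad
\cL=H^{j}\otimes[t]^{\alpha}\otimes\cM^{-1}.
\]
Let $V$ be a general member of $|\cL|$, and let $p$ denote the projection to the first factor $E$.
\end{Construction}

The forms $\ell_i$ are obtained from the $a_i$ by a unipotent matrix, so $Q$ is positive definite and $\det Q=1$. We write $|a|^2=\sum_i a_i^2$. Although $\alpha>q^{2h+2}$, the next lemma shows that the coefficients of the type of $\cL$ have order only $q^2$.

\begin{Lemma}\label{lem:V}
The bundle $\cL$ has type
\[
P=3j\,|a|^2-Q+2q^2\,ta_1+2q^2\,t^2 .
\]
The divisor $V$ is a smooth variety of dimension $g$ which surjects onto $E$. Moreover,
\[
(H^g\cdot V)=2q^2\cdot3^g\,g!\qquad\text{and}\qquad \deg V_t\le 4q^2\cdot 3^{g-1}g! .
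\]
\end{Lemma}

\begin{proof}
By definition the type of $\cL$ is $3j|a|^2+\alpha t^2-\sum_i(\ell_i-m_it)^2$. Expanding this and using \eqref{eq:telescope} gives $P$.

The triangle inequality gives $Q\le(1+q)^2|a|^2$, and $3j-(1+q)^2=2q^2-2q+2>q^2$. Hence
\[
P\ \ge\ q^2\bigl(|a|^2+2ta_1+2t^2\bigr)=q^2\Bigl(t^2+(t+a_1)^2+\sum_{i\ge2}a_i^2\Bigr),
\]
and $P$ is positive definite. The diagonal entries of $P$ are $2q^2$ for $t$, and either $3q^2+2$ or $2q^2+2$ for each $a_i$. Its nonzero off-diagonal entries are $q$ or $q^2$. All of these are even, so $\cL$ is ample and globally generated by (F1) and (F3). By Bertini's theorem $V$ is smooth. It is connected because it is ample and $\dim(E\times A)\ge2$. A fiber of $p$ is not ample, so $V$ surjects onto $E$.

The degree of $\cL$ on a coordinate curve is the corresponding diagonal entry of $P$. On $E\times A$, the cycle $H^g$ is numerically $3^gg!$ times the $t$-coordinate curve, which gives $(H^g\cdot V)$. On $A$, the cycle $H^{g-1}$ is numerically $3^{g-1}(g-1)!$ times the sum of the $g$ coordinate curves. The diagonal entries are at most $3q^2+2\le4q^2$, which gives the bound for $\deg V_t$.
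\end{proof}

We apply Construction~\ref{con:cone} with $B=E$, $L=\cO_E(3o)$, $Y=A$ and this $V$. The next lemma shows that the two meanings of $j$ agree.

\begin{Lemma}\label{lem:K}
With the notation above, the following hold.
\begin{enumerate}
\item $\cK_i=0$ for $i<j$, and $\cK_j\cong\cO_E(-\alpha\, o)$.
\item The Hilbert function of $R_t$ does not depend on $t$.
\item If $h<g$, then $\depth R_t\ge2$ for every $t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $T_i=H^0(A,H^i)$, we have $\cK_i=p_*(H^i\otimes\cL^{-1})$. Let $N_{i,t}$ be the restriction of $H^i\otimes\cL^{-1}$ to $\{t\}\times A$. Then $H^0(N_{i,t})$ is the degree $i$ part of the saturated ideal of $V_t$ in $T$, and $N_{i,t}$ has type
\[
Q+3(i-j)|a|^2 .
\]
As $\det Q=1$, the least eigenvalue of $Q$ is at most $1$. So for $i<j$ this type has a negative eigenvalue, and $H^0(N_{i,t})=0$ by (F2). For $i\ge j$ the type is positive definite, and $h^0(N_{i,t})$ is its determinant by (F1). This proves (2), and shows that $\cK_i=0$ for $i<j$.

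For $i=j$ we have $H^j\otimes\cL^{-1}=\cM\otimes[t]^{-\alpha}$, so $\cK_j=(p_*\cM)\otimes\cO_E(-\alpha\,o)$. On every fiber, $\cM$ has $h^0=\det Q=1$. Hence $p_*\cM$ is a line bundle whose formation commutes with base change. The bundle $\cM$ has a section whose divisor is the sum of the divisors $\{\ell_i(a)=m_it\}$, and this divisor contains no fiber of $p$. The section therefore trivializes $p_*\cM$. This proves (1).

Suppose that $h<g$. Then $Q$ is the orthogonal sum of $a_g^2$ and a positive definite form of determinant $1$ in $a_1,\dots,a_{g-1}$. So $Q$ has at least two eigenvalues which are at most $1$. For every integer $i<j$, the type of $N_{i,t}$ then has at least two negative eigenvalues, and $H^1(N_{i,t})=0$ by (F2). For $i\ge j$ the same vanishing follows from (F1). Thus $T_i\to H^0(V_t,\cO_{V_t}(i))$ is surjective for all $i\in\mathbb Z$, which is (3).
\end{proof}

\begin{Theorem}\label{thm:abelian}
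Let $1\le h\le g$ and $s\ge1$, put $n=g+s$, and let $q\ge2$ be even. There is a nondegenerate $n$-fold $X\subset\PP^{3(3^g+s)-1}$ with $\Sing X\cong E\times\PP^{s-1}$ such that
\[
q^2\le\deg X\le (4n+2)\,3^g g!\;q^2\qquad\text{and}\qquad \delta(X)\ge\frac{\alpha}{3}>\frac{q^{2h+2}}{3}.
\]
If $h<g$, then $X$ is normal. If $(g,h)=(1,1)$ or $(g,h)=(2,1)$, then $X$ is Cohen--Macaulay.
\end{Theorem}

\begin{proof}
By Lemmas~\ref{lem:V} and \ref{lem:K}(1), Construction~\ref{con:cone} applies with $v=g$. The dimension, nondegeneracy, singular locus and degree of $X$ are given by Lemmas~\ref{lem:basic} and \ref{lem:V}. The line bundle $\cK_j\otimes L^D$ has degree $3D-\alpha$, so it has no sections when $3D<\alpha$. Proposition~\ref{prop:equations} gives $\delta(X)\ge\alpha/3$.

By Lemma~\ref{lem:K}(2) we may use Lemma~\ref{lem:local}. If $h<g$, then $v\ge2$ and $\depth R_t\ge2$, so $X$ is normal. The ring $R_t$ has dimension $g$ and positive depth. It is therefore Cohen--Macaulay when $g=1$, and by Lemma~\ref{lem:K}(3) also when $(g,h)=(2,1)$.
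\end{proof}

\begin{Corollary}\label{cor:main}
For each $n$ in the indicated range, there are a constant $c>0$ and nondegenerate $n$-folds $X$ of arbitrarily large degree $d$ with the following properties.
\begin{enumerate}
\item For $n\ge3$: the variety $X\subset\PP^{3^n+2}$ is normal, $\Sing X\cong E$, and $\delta(X)\ge c\,d^{\,n-1}$. If $n=3$, it is Cohen--Macaulay.
\item For $n\ge2$: the variety $X\subset\PP^{3^n+2}$ has $\Sing X\cong E$ and $\delta(X)\ge c\,d^{\,n}$. If $n=2$, it is Cohen--Macaulay.
\item For $n\ge3$: the variety $X\subset\PP^{3n+20}$ is normal and Cohen--Macaulay, and $\delta(X)\ge c\,d^{\,2}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:abelian} with $(g,h,s)$ equal to $(n-1,n-2,1)$, $(n-1,n-1,1)$ and $(2,1,n-2)$ respectively, and let $q$ tend to infinity.
\end{proof}

\begin{Example}
Take $(g,h,s)=(2,1,1)$. Then $(H^2\cdot V)=36q^2$ and $\deg V_t=18q^2+12$. We obtain a normal Cohen--Macaulay threefold $X\subset\PP^{29}$, singular along a plane cubic, with
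\[
\deg X=198q^2+108\qquad\text{and}\qquad\delta(X)\ge\frac{q^4+2q^2}{3}.
\]
Thus $\delta(X)>\deg X$ for every even $q\ge26$.
\end{Example}

\section{Local complete intersections}\label{sec:lci}

To obtain local complete intersections, we let $V_t$ be the intersection of a conic and a cubic in $\PP^2$. We construct the family of points first, in such a way that the conic is forced to exist.

Let $B=\PP^1$, and let $p\colon\PP^1\to B$ be the map $(u_0:u_1)\mapsto(u_0^6:u_1^6)$. Write $\Gamma_t$ for its fiber over $t$, a scheme of length six. It is reduced unless $t\in\{0,\infty\}$. Let $W$ be the six-dimensional space of quintic forms in $u_0,u_1$.

The monomials $u_0^au_1^b$ with $0\le a,b\le5$ form a basis of $\CC[u_0,u_1]$ over $\CC[u_0^6,u_1^6]$. Hence
\[
p_*\cO(5)=W\otimes\cO_B,\qquad p_*\cO(10)=\cO_B(1)^{5}\oplus\cO_B,
\]
where the last summand is generated by $u_0^5u_1^5$. Let $\varphi\colon p_*\cO(10)\to\cO_B$ be the projection onto that summand. Then
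\[
\langle f,f'\rangle=\varphi(ff')=\text{the coefficient of $u_0^5u_1^5$ in $ff'$}
\]
is a nondegenerate symmetric bilinear form on $W$. It does not depend on $t$, although $W=H^0(\Gamma_t,\cO(5))$ for every $t$.

Call a subspace $\Lambda\subset W$ \emph{Lagrangian} if $\Lambda=\Lambda^\perp$. The Lagrangian subspaces form two families, each of dimension three and homogeneous under $\mathrm{SO}(W)$. Two of them lie in the same family exactly when their intersection has odd dimension. We say that a Lagrangian $\Lambda$ is \emph{good at $t$} if its sections define a closed embedding $\Gamma_t\hookrightarrow\PP^2$. This is an open condition on the pair $(t,\Lambda)$.

\begin{Lemma}\label{lem:ci}
If $\Lambda$ is good at $t$, then $\Gamma_t\subset\PP^2$ is the complete intersection of a conic and a cubic.
\end{Lemma}

\begin{proof}
Write $\Gamma=\Gamma_t$. We first claim that no line meets $\Gamma$ in a scheme of length at least four. Suppose that the line given by $0\neq\ell\in\Lambda$ does. The residual scheme $\Gamma'\subset\Gamma$, defined by the annihilator of $\ell$, has length at most two. So $\Lambda$ surjects onto $H^0(\Gamma',\cO(5))$, and therefore $\ell\,W=\ell\,\Lambda$ in $H^0(\Gamma,\cO(10))$. It follows that $\langle\ell,W\rangle=\langle\ell,\Lambda\rangle=0$, which contradicts nondegeneracy.

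The six-dimensional space $\Sym^2\Lambda$ maps to the five-dimensional kernel of $\varphi$ on $H^0(\Gamma,\cO(10))$. Hence $\Gamma$ lies on a conic $C$. The cubic forms vanishing on $\Gamma$ span a space of dimension at least four, so one of them, say $G$, is not a multiple of $C$.

Suppose that $C$ and $G$ have a common factor. Then $C=\ell\ell'$ and $G=\ell C'$, with $\ell$ and $\ell'$ linear and $\ell'\nmid C'$. The residual of $\Gamma$ with respect to $\ell$ lies in $\{\ell'=C'=0\}$, which has length two. So $\ell$ meets $\Gamma$ in length at least four, contrary to the claim. Thus $\{C=G=0\}$ has length six, and it equals $\Gamma$.
\end{proof}

\begin{Lemma}\label{lem:bad}
In each of the two families, the Lagrangians that are not good at $t$ form a closed set of codimension at least two if $t\neq0,\infty$, and of codimension at least one if $t=0,\infty$.
\end{Lemma}

\begin{proof}
Let $t\ne0,\infty$. Evaluation at the six points of $\Gamma_t$ identifies $W$ with $\CC^6$, and in these coordinates the form is diagonal. If $\Lambda$ is not good, then it fails to surject onto the sections over some pair of points. So $\Lambda^\perp=\Lambda$ contains a nonzero vector of a coordinate plane. Each coordinate plane is nondegenerate, and hence contains exactly two isotropic lines. Thus $\Lambda$ contains one of finitely many isotropic lines. The Lagrangians containing a given isotropic line correspond to the Lagrangians of a four-dimensional quadratic space, so they form a set of dimension one.

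For $t=0$, put $u=u_1/u_0$, so that $\Gamma_0=\operatorname{Spec}\CC[u]/(u^6)$. The spans of $1,u,u^2$ and of $1,u,u^3$ are Lagrangian and good at $0$. They meet in dimension two, so they lie in different families. Exchanging $u_0$ and $u_1$ gives the statement for $t=\infty$.
\end{proof}

\begin{Lemma}\label{lem:bundle}
For every $k\ge1$ there is a subbundle $\cU\cong\cO_B(-2k)^3$ of $W\otimes\cO_B$ whose fiber at each $t\in B$ is Lagrangian and good at $t$.
\end{Lemma}

\begin{proof}
Choose an isometry of $W$ with $\bigwedge^2\CC^4$, carrying the wedge pairing. For $0\neq w\in\CC^4$, the subspace $w\wedge\CC^4\cong\CC w\otimes(\CC^4/\CC w)$ is Lagrangian. Let $t_0,t_1$ be homogeneous coordinates on $B$, and take
\[
w=(t_0^{3k},\ t_0^{2k}t_1^{k},\ t_0^{k}t_1^{2k},\ t_1^{3k}).
\]
This defines a subbundle $\cO_B(-3k)\subset\cO_B^4$. The quotient is $\cO_B(k)^3$, because the relations among the four entries are freely generated by three relations of degree $k$. We obtain a subbundle $\cU_0\cong\cO_B(-2k)^3$ with Lagrangian fibers.

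Consider the pairs $(t,\gamma)\in B\times\mathrm{SO}(W)$ such that $\gamma$ takes the fiber of $\cU_0$ at $t$ to a subspace that is not good at $t$. Since $\mathrm{SO}(W)$ is transitive on each family, Lemma~\ref{lem:bad} shows that these pairs form a closed set of dimension less than $\dim\mathrm{SO}(W)$. So $\cU=\gamma\,\cU_0$ has the required properties for general $\gamma$.
\end{proof}

\begin{Theorem}\label{thm:lci}
For all $n\ge2$ and $k\ge1$ there is a nondegenerate local complete intersection variety $X\subset\PP^{2n+3}$ of dimension $n$ with
\[
\Sing X\cong\PP^1\times\PP^{n-2},\qquad \deg X=12k+6n+5,\qquad \delta(X)\ge20k+5 .
\]
\end{Theorem}

\begin{proof}
Let $\cU$ be as in Lemma~\ref{lem:bundle}. The inclusion
\[
\cO_B^3\cong\cU(2k)\subset p_*\cO(5)\otimes\cO_B(2k)=p_*\cO(12k+5)
\]
gives three sections of $\cO_{\PP^1}(12k+5)$ which embed every fiber $\Gamma_t$ in $\PP^2$. Together with $p$, they embed $\PP^1$ as a smooth curve $V\subset B\times\PP^2$. Here $\deg\cO_V(1)=12k+5$. By Lemma~\ref{lem:ci}, each $V_t$ is a complete intersection of type $(2,3)$.

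We use Construction~\ref{con:cone} with $L=\cO_B(1)$, $Y=\PP^2$ and $s=n-1$. Since $V_t$ lies on no line, $\cK_1=0$. Since $\cU$ is isotropic, the map
\[
T_2\otimes\cO_B\longrightarrow p_*\cO_V(2)=p_*\cO(10)\otimes\cO_B(4k)
\]
has image in $(\ker\varphi)(4k)\cong\cO_B(4k+1)^5$. The map has rank five at every point, because $V_t$ lies on exactly one conic. So it is surjective onto this subbundle, and comparing determinants gives
\[
\cK_2\cong\cO_B(-20k-5).
\]
In particular $j=2$.

Lemma~\ref{lem:basic} gives the singular locus and $\deg X=(12k+5)+6n$. Proposition~\ref{prop:equations} gives $\delta(X)\ge20k+5$. All the rings $R_t$ are complete intersections of type $(2,3)$, so $X$ is a local complete intersection by Lemma~\ref{lem:local}(2).
\end{proof}

\begin{Example}
For $n=2$, the surface $X$ is swept out by the lines joining each point of the rational curve $V$ to the vertex of its cone, and the vertices form a line in $\PP^7$. When $k=2$, the surface has degree $41$ and codimension $5$. Inequality \eqref{eq:EG} would give $\reg X\le37$, whereas $X$ is not cut out by forms of degree less than $45$. For any fixed $n$, the lower bound for $\delta(X)/\deg X$ in Theorem~\ref{thm:lci} tends to $5/3$ as $k$ grows.
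\end{Example}

\section{Upper bounds}\label{sec:upper}

It remains to prove parts (1) and (2) of Theorem B. Part (1) below is the argument of \cite{BEL}, in the form given in \cite{PAG}; related bounds for singular varieties appear in \cite{CU}. Part (2) is then Mumford's induction \cite[Lecture 14]{Mum1}.

\begin{Proposition}\label{prop:upper}
Let $X\subset\PP^r$ be a variety of dimension $n\ge1$, codimension $e\ge1$ and degree $d$.
\begin{enumerate}
\item If $\Sing X$ is finite, then $\reg X\le e(d-1)+1$.
\item If $n\ge2$ and $\dim\Sing X\le1$, then
\[
\reg X\le e(d-1)+1+d\binom{e(d-1)+n}{n}.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let $\mathfrak a\subseteq\cI_X$ be the ideal sheaf generated by the forms of degree $d$ that vanish on $X$. Among these forms are the equations of the cones over $X$ whose vertex is a general linear space of dimension $e-2$. Those cones cut out $X$ as a set, and as a scheme at every smooth point of $X$ \cite[Theorem 1]{Mum2}. Hence the multiplier ideal $\cJ=\cJ(\mathfrak a^e)$ agrees with $\cI_X$ outside $\Sing X$. As $X$ is integral, $\cJ\subseteq\cI_X$, and the quotient has finite length.

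By Nadel vanishing \cite[\S9.4]{PAG}, we have $H^i(\cJ(k))=0$ for $i>0$ and $k+r+1>ed$. The same then holds for $\cI_X$. Put $\rho=e(d-1)+1$. For $1\le i\le n+1$ we have $\rho-i\ge ed-r$, so $H^i(\cI_X(\rho-i))=0$. For $i>n+1$ this group vanishes because both $H^{i-1}(\cO_X(\rho-i))$ and $H^i(\cO_{\PP^r}(\rho-i))$ do. Thus $\cI_X$ is $\rho$-regular.

(2) A general hyperplane section of $X$ is a variety of degree $d$ and codimension $e$ with finite singular locus. By (1), its ideal sheaf is $\rho$-regular. By \cite[Lecture 14]{Mum1}, it follows that $H^i(\cI_X(k))=0$ for $i\ge2$ and $k\ge\rho-i$, and that $h^1(\cI_X(k))$ decreases strictly for $k\ge\rho-1$ until it reaches zero. Therefore
\[
\reg X\le\rho+h^1(\cI_X(\rho-1))\le\rho+h^0(\cO_X(\rho-1)).
\]
Induction on the dimension, using general hyperplane sections and starting from $d$ points, gives $h^0(\cO_X(k))\le d\binom{k+n}{n}$ for $k\ge0$. Taking $k=\rho-1$ completes the proof.
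\end{proof}

\end{document}
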